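# The universality class and the re-entrant transitions of "Touch and Stop" cluster growth percolation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the "Touch and Stop" cluster growth percolation (CGP) model with rhombic growth on $\mathbb Z^d$. Its universality class has been examined by simulation, with conflicting conclusions. We solve the model in the limit of high dimension and prove that the solution gives the phases of the lattice model for all large finite $d$. The critical condition is an explicit infinite product. At every critical point, the limiting cluster size distribution obeys the equation of state of standard mean-field percolation, with $\tau=5/2$, $\delta=2$ and, in terms of the scaling field, $\beta=\gamma=1$. The phase diagram is not standard: at seed densities exponentially small in $d$, the infinite cluster appears and disappears at least $cd$ times, for some $c>0$.

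## I. Introduction

Standard site percolation has a single threshold, above which an infinite cluster exists [1]. In high dimensions this threshold is asymptotic to $1/(2d)$, and the critical exponents take their mean-field values [2,3]. It is natural to ask how much of this picture survives when a growth process produces the occupied sites.

In the "Touch and Stop" model [4], randomly placed seeds grow until they meet another grain. The continuum version, known as the lilypond model, does not percolate [5,6]. On a lattice, a grain can touch several others in one step, and percolation becomes possible. Tsakiris *et al.* located transitions numerically in two and three dimensions [7] and reported a new universality class on the square lattice [8]. Melchert's finite-size scaling analysis [9] gave the standard exponents instead. To our knowledge, neither a critical condition nor a critical exponent has been derived for the model. One obstacle is the lack of monotonicity, since an added seed can prevent growth.

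Here we derive both in high dimensions. The local critical behavior is standard, as Ref. [9] concluded for $d=2$. However, growth does more than shift the threshold: it creates a number of transitions that diverges with $d$. Our statements about phases hold for large finite $d$, and those about exponents concern the limit $d\to\infty$. We do not prove the two-dimensional exponents of Ref. [9].

Several tools come from earlier work. Tree limits of high-dimensional point processes appear in Refs. [5,10], and descending chains in Refs. [6,11]. The comparison with planar oriented percolation follows Penrose [12]. The moment bound in Appendix A adapts the tree-graph method [13].

Section II defines the model and an algorithm for exploring it. Section III presents the results, and Section IV summarizes them. Appendix A transfers the solution to the lattice. Appendix B proves that the critical condition oscillates with the density.

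## II. Model and Algorithm

*Growth rule:* Each site of $\mathbb Z^d$ is a seed independently with probability $p$. Let $|x|$ be the $\ell^1$ norm, $B(x,k)$ the corresponding ball, and $N_k$ the number of sites of norm $k$.

Each seed $x$ carries a ball of radius $\rho_x(u)$ at time $u$, initially zero. It also carries independent times $T_{x,r}$, uniform on $(r,r+1)$. At time $T_{x,r}$, a ball of radius $r-1$ attempts *level* $r$. It grows unless another seed $y$ *blocks* it, meaning that
$$r+\rho_y(T_{x,r})\ge |x-y|. \tag{1}$$
This is the rule of Ref. [9]: Eq. (1) detects an alien surface site, and the times give each sweep a random order. A blocked ball never grows again. The final radii satisfy $r_x+r_y+1\le|x-y|$, with equality exactly when the balls touch.

Only seeds within distance $2r$ can block level $r$. The expected number of sequences of $m$ successive such dependencies at level $r$, with decreasing times, is at most $(p|B(0,2r)|)^m/m!$. Hence the process is well defined.

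Given a seed at the origin, let $\mathcal C$ be the set of seeds in its final cluster, and put $\theta_d=\mathbb P(|\mathcal C|=\infty)$.

*High-dimensional regime:* Fix $t>0$ and $\lambda=e^\ell>1$. We let $p$ and an integer $r_*$ depend on $d$ so that
$$d\to\infty,\qquad 2r_*/d\to1/\sinh\ell,\qquad pN_{2r_*}\to t. \tag{2}$$
We subtract $r_*$ from radii and times, and $2r_*$ from distances between seeds. This preserves Eq. (1). Put
$$\mu_j=pN_{2r_*+j},\quad \bar r=\lceil4\log_\lambda d\rceil,\quad K=2r_*+2\bar r+1,\quad D=p|B(0,K)|.$$
Distances involving $K$, $L$ or $r_*$ are always unshifted. Positive constants $c,C$ may depend on $t,\lambda$ and change between lines.

**Lemma 1.** In the regime (2):

(a) We have $\mu_j\le t_d\lambda_d^j$ for all $j$, where $t_d=\mu_0$ and $\lambda_d=\mu_1/\mu_0$. Also, $\mu_{j+1}/\mu_j\to\lambda$ uniformly for $|j|\le2\bar r+1$, and
$$d^{-1}\ln N_{2r_*}\to\Sigma(\lambda)=\ell/\sinh\ell+\ln\coth(\ell/2).$$

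(b) The first two coordinates of a uniform site at a fixed shifted distance converge in law to independent variables with weights proportional to $\lambda^{-|i|}$.

(c) We have $p|B(0,K/2)|\le e^{-cd}$. If $|x-y|\ge K/2$, then $p|B(x,K)\cap B(y,K)|\le e^{-cd}$.

*Proof.* The sequence $(N_k)$ is the $d$-fold convolution of $1,2,2,\dots$, so it is log-concave. This gives the inequality in (a), and the first bound in (c) follows from it.

Let $Y$ have independent coordinates with probabilities $\lambda^{-|i|}/Z$, where $Z=\coth(\ell/2)$. Then $\mathbb E|Y|=d/\sinh\ell$ and $N_k=\lambda^kZ^d\,\mathbb P(|Y|=k)$. Tune $\lambda$ so that the mean equals $k$. The local central limit theorem gives the limits in (a) and, applied also in dimension $d-2$, gives (b).

Finally, the size of $B(0,K)\cap B(y,K)$ is at most
$$\sum_z\lambda^{K-(|z|+|z-y|)/2}=\lambda^K\prod_i\lambda^{-|y_i|/2}(Z+|y_i|)\le\lambda^KZ^de^{-|y|[\ell/2-\tanh(\ell/2)]}.$$
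The bracket is positive, and $p\lambda^KZ^d=e^{o(d)}$. ∎

In particular, $\mu_{\bar r}=d^{4+o(1)}$ and $D=d^{8+o(1)}$.

*Trees:* Consider a rooted tree in which each vertex has a Poisson number of children, of mean $\mu_j$, at each distance $j$. Adjacent vertices interact through Eq. (1), with levels running over all integers. We use two such trees.

- The tree $\mathbb T_d$ has the lattice intensities up to distance $K$, with children placed uniformly on lattice spheres. Its growth is *capped*: attempts above level $\bar r$ are cancelled.
- The limit tree $\mathbb T$ has $\mu_j=t\lambda^j$ for all $j\in\mathbb Z$ and no cap. Its edges carry independent planar displacements with the law in Lemma 1(b).

*Evaluation algorithm:* To *evaluate* $y$ up to time $u$, take its attempts $T_{y,s}<u$ in order, stopping at the first failure. At level $s$, reveal its children within distance $2s$ and evaluate them up to time $T_{y,s}$. Then apply Eq. (1) to these children, using their computed radii. The parent is ignored.

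We call the output the *cavity radius*, and write $R_y$ for its final value. The algorithm never inspects distances beyond $2R_y+2$ around $y$.

**Lemma 2.** Run the evaluation of $y$ on a tree or on the lattice. Suppose that each vertex evaluated below $y$ has, within the inspected distances, no neighbors except its parent and children. Then the true radius of $y$ is at most its cavity radius. It is smaller only if a seed other than a child has blocked $y$.

*Proof.* Use induction along the recursion. When $y$ makes an attempt, each child either has its cavity radius, or has a smaller radius and touches $y$. In both cases it blocks $y$ exactly when it does so in the evaluation. ∎

Call a child $y$ of $x$ an *$r$-contact* if its distance is $r+s+1$ and $R_y\ge s$. Its *arrival time* is $T_{y,s}$. For uncancelled levels, the algorithm says that
$$R_x\ge r\iff\text{no $(r-1)$-contact arrives before }T_{x,r}. \tag{3}$$
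In particular, deleting a child cannot decrease $R_x$.

By Lemma 2, if $x$ has final radius $r$, the children touching it are exactly its $r$-contacts, and each has the corresponding radius $s$. For $r\le R_x$, define recursively
$$\mathcal C(x,r)=\{x\}\cup\bigcup_{r\text{-contacts }y}\mathcal C(y,s).$$
The cluster of the root $o$ is $\mathcal C(o,R_o)$.

*Radius distribution:* Put $q(u)=\mathbb P(R_x\ge r\mid T_{x,r}=u)$, where $r=\lfloor u\rfloor$. The $r$-contacts arrive as a Poisson process of intensity $\mu_{r+1+\lfloor u'\rfloor}q(u')\,du'$. Thus
$$-\ln q(u)=\int_{-\infty}^u\mu_{\lfloor u\rfloor+\lfloor u'\rfloor}\,q(u')\,du'. \tag{4}$$
On $\mathbb T$, this gives $(1/q)'=t\lambda^{2r}$ on $(r,r+1)$, while $\ln q$ is multiplied by $\lambda$ at each integer. Therefore $E_r=1/q(r+0)$ satisfies
$$E_{r+1}=(E_r+t\lambda^{2r})^\lambda,\qquad E_r=1+O(\lambda^{2r})\quad(r\to-\infty). \tag{5}$$
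With $a(u)=\lambda^{\lfloor u\rfloor}$, define
$$X(t,\lambda)=t\int a^2q\,du=\sum_{r\in\mathbb Z}\ln\Big(1+\frac{t\lambda^{2r}}{E_r}\Big). \tag{6}$$

Let $q_d$ be the solution of Eq. (4) on $\mathbb T_d$, set to zero beyond the cap. Gronwall's inequality gives $q_d\to q$. Restricting the integral in Eq. (4) to $(-1,0)$ gives $q_d(u)\le\exp(-c\mu_{\lfloor u\rfloor-1})$ for $u\ge0$, and likewise for $q$. Hence
$$X_d=t_d\int\lambda_d^{2\lfloor u\rfloor}q_d\,du\to X.$$
The same bounds show that $X$ is continuous and that $\int a^mq<\infty$ for $m\ge1$.

Every vertex discovered in an evaluation ends a *chain* $y_1,\dots,y_{m+1}$. This means that there are levels $s_i$ such that $R_{y_i}\ge s_i-1$, the child $y_{i+1}$ is within distance $2s_i$ of $y_i$, and the times $T_{y_i,s_i}$ decrease. Delete $y_{i+1}$ when testing $R_{y_i}\ge s_i-1$, and note that this event is independent of $T_{y_i,s_i}$. The expected number of chains is then at most
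$$\Lambda^m/m!,\qquad \Lambda=\sum_s\mathbb P(R\ge s-1)\sum_{j\le2s}\mu_j\le C. \tag{7}$$

## III. Results

Define the scaling field
$$\Delta=X-X_c,\qquad X_c=\operatorname{artanh}(1/\lambda).$$
The condition $\Delta=0$ reads
$$\prod_{r\in\mathbb Z}\Big(1+\frac{t\lambda^{2r}}{E_r}\Big)^2=\frac{\lambda+1}{\lambda-1}. \tag{8}$$

**Theorem 1 (critical condition).** In the regime (2), $\theta_d$ and each probability $\mathbb P(|\mathcal C|=n)$ converge to their values on $\mathbb T$. Write $\theta=\lim\theta_d$.

- If $\Delta>0$, then $\theta>0$, so the model on $\mathbb Z^d$ percolates for all large $d$.
- If $\Delta<0$, then for all large $d$ there is almost surely no infinite cluster, and the cluster diameter has an exponential tail.

**Theorem 2 (universality class).** Fix $\lambda$ and suppose $\Delta(t_c,\lambda)=0$. On $\mathbb T$, let $\mathcal M=1-\mathbb E(1-h)^{|\mathcal C|}$, with $\mathcal M=\theta$ at $h=0$. There are $\mathcal B,\Gamma>0$ such that, as $(t,h)\to(t_c,0)$, we have $\mathcal M\to0$ and
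$$\Gamma h=(1+o(1))\,\mathcal M^2/\mathcal B-(1+o(1))\,\Delta\mathcal M. \tag{9}$$
Consequently,
$$\theta\sim\mathcal B\Delta\quad(\Delta\downarrow0),\qquad \mathbb E|\mathcal C|\sim\Gamma/|\Delta|\quad(\Delta\uparrow0),$$
and at $t=t_c$,
$$\mathbb P(|\mathcal C|\ge n)\sim\sqrt{\mathcal B\Gamma/(\pi n)}.$$

**Theorem 3 (re-entrance).**

(a) For every $\lambda>1$, $X$ is analytic and nonconstant in $t$, and $X(\lambda^2t,\lambda)=X(t,\lambda)$.

(b) There are $0<s_1<s_2<\infty$ such that, for fixed $s>0$ and large $d$, the model with $p=e^{-sd}$ percolates if $s<s_1$ and does not if $s>s_2$.

(c) There is $c>0$ such that, for every large $d$, there are densities $p_1<\dots<p_{2m}$ with $m\ge cd$ and
$$\theta_d(p_{2i-1})=0<\theta_d(p_{2i})\qquad(1\le i\le m).$$

Equation (9) is the equation of state of mean-field percolation. For the Erdős–Rényi graph it holds with $\mathcal B=2$ and $\Gamma=1$. Table I compares the models. We read $\tau$ from $\mathbb P(|\mathcal C|\ge n)\asymp n^{2-\tau}$.

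*Table I. Exponents in infinite dimension, and phase diagrams for large $d$.*

| | $\beta$ | $\gamma$ | $\delta$ | $\tau$ | Critical density | Transitions |
|---|---|---|---|---|---|---|
| Site percolation | 1 | 1 | 2 | 5/2 | $\sim1/(2d)$ | one |
| CGP, with field $\Delta$ | 1 | 1 | 2 | 5/2 | $e^{-\Theta(d)}$ | at least $cd$ |

By Theorem 3(a), each zero of $\Delta$ in $t$ has finite order. At a simple zero, $\beta=\gamma=1$ also with respect to $p$. At a zero of higher order, both would equal that order. We have not excluded this coincidence, which affects neither $\tau$, $\delta$ nor Eq. (9).

*Critical point:* We first count paths. Take a downward path $x_0,\dots,x_{n+1}$ with assigned radii $r_i$ and distances $r_i+r_{i+1}+1$. Call it a *contact path* if $R_{x_i}\ge r_i$ for every $i$.

Let $S_i$ be the final cavity radius of $x_i$ with $x_{i+1}$ deleted. By the Mecke formula for Poisson processes, the pairs $(S_i,T_{x_i,\cdot})$ are independent copies of $(R,T)$ when we sum over paths. Put $\sigma_i=T_{x_i,r_i}$. Put $\sigma_i^+=T_{x_i,r_i+1}$ if $S_i>r_i$, and $\sigma_i^+=\infty$ otherwise. Call $i$ *bad* if
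$$\sigma_i^+<\min(\sigma_{i-1},\sigma_{i+1}).$$
Suppose $R_{x_{i+1}}\ge r_{i+1}$. By Eq. (3), $R_{x_i}>r_i$ holds exactly when $\sigma_i^+<\sigma_{i+1}$. A second application gives
$$R_{x_{i-1}}\ge r_{i-1}\iff S_{i-1}\ge r_{i-1}\text{ and $i$ is not bad}. \tag{10}$$

On $\mathbb T$, the product of the edge intensities is
$$t\lambda^{1+r_0+r_{n+1}}\prod_{i=1}^nt\lambda^{2r_i+1}. \tag{11}$$
On $\mathbb T_d$ this is an upper bound if we use $t_d,\lambda_d$, and the following calculation applies with $X_d$. Each interior vertex thus carries the measure
$$\Pi=\sum_rt\lambda^{2r+1}\,\mathbb P\big(S\ge r,\ (\sigma,\sigma^+)\in\cdot\,\big).$$
Its $\sigma$-marginal is $t\lambda a^2q\,du$, of total mass $\lambda X$. Its $\sigma^+$-marginal on finite times is exactly $\lambda^{-2}$ times that measure.

Let $W_n$ be the $\Pi^{\otimes n}$-measure of the event that none of $2,\dots,n-1$ is bad. Two adjacent indices cannot both be bad. So each term of inclusion–exclusion involves only one time per vertex: $\sigma^+$ at the selected indices and $\sigma$ elsewhere. As the marginals are proportional and have no atoms,
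$$W_n=(\lambda X)^n\,\mathbb E(1-\lambda^{-2})^{V_n}, \tag{12}$$
where $V_n$ counts the interior local minima of a uniform permutation of length $n$.

The selected indices divide the permutation into alternating blocks of odd length, whose order patterns are independent. By André's theorem [14], the probability of a specified alternating pattern of length $2j+1$ is the coefficient of $x^{2j+1}$ in $\tan x$. One block therefore has signed generating function $\lambda\tanh(xX)$, and
$$\sum_{n\ge0}W_nx^n=\frac1{1-\lambda\tanh(xX)}. \tag{13}$$
The unique nearest pole is simple and lies at $x=X_c/X$. Hence $W_n\asymp(X/X_c)^n$. Appendix A derives Theorem 1 from this count.

*Order parameter:* Put $z=1-h$ and $r=\lfloor u\rfloor$. Condition on $R_x\ge r$ and $T_{x,r}=u$, and define
$$1-F(u)=\mathbb E z^{|\mathcal C(x,r)|},\qquad 1-G(u)=\mathbb E z^{|\mathcal C(x,r-1)|}.$$
Infinite clusters contribute zero to these expectations.

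The conditioning removes the blocking children from the Poisson process. Among $(r-1)$-contacts, these are the ones arriving before $u$. Among $r$-contacts of radius $s$, they are the ones reaching $s+1$ before $u$. The Poisson generating functional gives
$$\begin{aligned}1-G(u)&=z\exp\Big[-\int_u^\infty\mu_{r+\lfloor u'\rfloor}Fq\,du'\Big],\\ 1-F(u)&=z\exp\Big[-\int\mu_{r+1+\lfloor u'\rfloor}Fq\,du'+\int_{-\infty}^u\mu_{r+\lfloor u'\rfloor}Gq\,du'\Big].\end{aligned}\tag{14}$$
At the root,
$$\mathbb E[1-z^{|\mathcal C|};R_o=r]=\int_r^{r+1}Fq-\int_{r+1}^{r+2}Gq. \tag{15}$$
Sum over $r$, using $F\to h$ and $q\to1$ at $-\infty$. This yields $\mathcal M=h+\int(F-G)q$.

On $\mathbb T$, Eq. (14) becomes $F=1-ze^{-aw}$ and $G=1-ze^{-av}$, where
$$v'=-taqF,\qquad w'=-taqG,\qquad v(\infty)=0,\qquad w(-\infty)=\lambda v(-\infty). \tag{16}$$
Moreover $w\ge\lambda v\ge0$, since contacts arriving after $u$ are never removed.

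Put $Y(u)=t\int_u^\infty a^2q$. The functions $v_0=\sinh Y$ and $w_0=\cosh Y$ solve the linearized differential equations at $h=0$. Let $\eta=v(-\infty)/\sinh X_c$ and $\psi(x)=e^{-x}-1+x$. Integrating the derivative of $vw_0-wv_0$ gives the exact identity
$$\eta\sinh\Delta=t\int aq\,\Big\{w_0\big[\psi(aw)-he^{-aw}\big]-v_0\big[\psi(av)-he^{-av}\big]\Big\}\,du. \tag{17}$$
For $h=0$ and $\eta>0$, the right side is positive, because $w_0>v_0$, $w\ge\lambda v$ and $\psi$ increases on $[0,\infty)$. Hence $\eta=0$, and $\theta=0$, whenever $h=0$ and $\Delta\le0$.

The functions $v,w$ are uniformly bounded, and their derivatives are bounded by $taq$. As $(t,h)\to(t_c,0)$, any subsequential limit solves Eq. (16) with $h=\Delta=0$. It follows that $\eta\to0$.

Since $0\le v,w\le C\eta$, we have $F=aw+O(h+a^2\eta^2)$, and similarly for $G$. Gronwall's inequality, applied from $-\infty$, gives uniformly in $u$
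$$(v,w)=\eta\,(v_0,w_0)+O(h+\eta^2+\eta|\Delta|).$$
Define $I_m=t\int a^m(w_0^m-v_0^m)q\,du>0$, evaluated at $t_c$. Equation (17) becomes
$$\eta\sinh\Delta=(1+o(1))\tfrac12I_3\eta^2-(1+o(1))I_1h.$$
In particular $h=o(\eta)$, so $\mathcal M=(1+o(1))I_1\eta/t_c$. Substitution proves Eq. (9), with
$$\Gamma=I_1^2/t_c,\qquad \mathcal B=2I_1/(t_cI_3).$$
For $\Delta>0$, Theorem 1 gives $\theta>0$. Setting $h=0$ then yields $\theta\sim\mathcal B\Delta$.

*Average cluster size and size distribution:* For $\Delta<0$, divide Eq. (9) by $\mathcal M$ and let $h\downarrow0$. Since $\mathcal M\to0$ and $\mathcal M/h\to\mathbb E|\mathcal C|$, we obtain $\mathbb E|\mathcal C|\sim\Gamma/|\Delta|$. At $t_c$,
$$\sum_{n\ge0}\mathbb P(|\mathcal C|>n)z^n=\mathcal M/h\sim\sqrt{\mathcal B\Gamma/h}.$$
The Tauberian theorem for monotone coefficients [15] completes the proof of Theorem 2.

*Number of transitions:* Periodicity follows by shifting $r$ in Eq. (5). The rest of Theorem 3(a) is proved in Appendix B.

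Put $\kappa_r=t\lambda^{2r}/(\lambda-1)$. Equation (4) gives $\ln E_r\le\kappa_r$. Choose $r$ with $3\lambda^{-2}<\kappa_r\le3$. Then
$$X\ge\ln[1+(\lambda-1)\kappa_re^{-\kappa_r}]\ge(3-o(1))/\lambda\qquad(\lambda\to\infty).$$
So $\Delta>0$ for all $t$ when $\lambda$ is large.

Next let $m$ be the largest integer with $\kappa_m\le1$. Then $q\ge1/e$ before time $m$. For $r\ge m$, Eq. (4) gives
$$\ln E_r\ge\sqrt{\kappa_r\kappa_m}/e\ge\sqrt{\kappa_r}/(e\lambda).$$
Consequently,
$$X\le e(\lambda-1)\sum_r\kappa_r\,e^{-\sqrt{\kappa_r}/(e\lambda)}.$$
This Riemann sum is bounded uniformly in $t$ and in $1<\lambda\le2$. Since $X_c\to\infty$ as $\lambda\downarrow1$, we have $\Delta<0$ for all $t$ when $\lambda$ is near 1.

The function $\Sigma$ decreases from $\infty$ to $0$. For $p=e^{-sd}$, choose the least $r_*$ with $pN_{2r_*}\ge1$. Every subsequence has a further subsequence satisfying (2), with $\Sigma(\lambda)=s$. Theorem 1 now gives part (b).

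The average of $\Delta$ over one period of $\ln t$ is continuous in $\lambda$, so it vanishes at some $\lambda_*$. By part (a), $\Delta(\cdot,\lambda_*)$ takes both signs. Periodicity and continuity give $t_-<t_+$ and a compact interval $I$ around $\lambda_*$ such that
$$\Delta(t_-,\lambda)<0<\Delta(t_+,\lambda)\qquad(\lambda\in I).$$
At least $cd$ integers $r_*$ satisfy $2r_*/d=1/\sinh(\ln\lambda)$ for some $\lambda\in I$. By Theorem 1 and compactness, for large $d$ all of them give percolation at $t_+/N_{2r_*}$ and none at $t_-/N_{2r_*}$.

The ratios $N_{2r_*+2}/N_{2r_*}$ are bounded away from 1. Keeping every $j$th value of $r_*$, for a sufficiently large fixed $j$, makes these pairs of densities non-overlapping. This proves part (c).

## IV. Conclusions

We have determined the critical condition of the CGP model in high dimensions and shown that it separates true phases on $\mathbb Z^d$ for large $d$. The limiting cluster size distribution has the standard mean-field equation of state, including the amplitude relation in Theorem 2. This gives an analytical counterpart to the universality found numerically in Ref. [9].

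The discreteness of the growth steps nevertheless makes the critical condition log-periodic, which produces at least $cd$ transitions. Two questions remain open here: the exponents at fixed finite $d$, in particular $d=2$, and whether the zeros of $\Delta$ are simple.

## Appendix A: Proof of Theorem 1

*Comparison with the tree:* An exploration reveals spheres of radius at most $K$ around given roots and around the seeds it finds. Each new seed is a child of the center of its sphere. The exploration is *clean* if every new seed is at distance at least $K/2$ from its parent and more than $K$ from every other known seed. Lemma 2 applies to clean explorations.

**Lemma 3.** Suppose that:

- all previously revealed sites lie within distance $K$ of known seeds;
- every ball of radius $2K$ contains at most $e^{\sqrt d}$ known seeds;
- every root is at distance at least $K/2$ from all other known seeds.

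Consider an exploration involving at most $e^{\sqrt d}$ roots and new seeds, which uses no sphere previously inspected around the same center. With conditional probability at least $1-e^{-cd}$, it is clean and agrees with a coupled exploration of independent copies of $\mathbb T_d$.

*Proof.* Suppose the exploration is clean so far and inspects a sphere around $x$. Call a site exceptional if it is within $K/2$ of $x$ or within $K$ of another known seed. This includes every previously revealed site of the sphere.

By Lemma 1(c), either model puts a new point on an exceptional site with probability at most $Ce^{\sqrt d-cd}$. On the other sites, the Bernoulli and Poisson variables can be coupled with error at most $pD$. Two new seeds lie within $K$ of each other with probability at most $De^{-cd}$. Sum over at most $Ke^{\sqrt d}$ inspections. ∎

*Large balls:* Call a seed *isolated* if no other seed lies within distance $2r_*$. It reaches unshifted radius $r_*$. Call a site $z$ *shielded* if $B(z,2r_*+\bar r)$ contains at least two isolated seeds.

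**Lemma 4.** A site is unshielded with probability at most $e^{-d^2}$. If all sites within distance $K$ of $z'$ are shielded, no ball reaching level $\bar r$ contains $z'$.

*Proof.* Perform $d^3$ trials. In each, scan the unrevealed sites of $B(z,2r_*+\bar r)$ farther than $2r_*$ from all seeds found so far, until a seed $y$ appears. Then scan $B(y,2r_*)$, stopping at the first further seed.

A trial finds at most two seeds, and $y$ is isolated with conditional probability at least $(1-p)^{|B(0,2r_*)|}\ge c$. The excluded sites number $O(d^3/p)$, whereas $B(z,2r_*+\bar r)$ has $d^{4+o(1)}/p$ sites. Chernoff bounds show that, except with probability $e^{-cd^3}$, all trials can be performed and at least two succeed.

A ball reaching level $\bar r$ and containing $z'$ contains $B(z,r_*+\bar r)$ for some $z$ within $K$ of $z'$. If $z$ is shielded, two different final balls meet this set. This contradicts their disjointness. ∎

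*Finite clusters:* By Eq. (7), exploring $n$ generations of the cluster in $\mathbb T_d$ discovers on average at most $d^{C(n)}$ vertices. Lemmas 2–4 show that $\mathbb P(|\mathcal C|=n)$ differs by $o(1)$ between the lattice and $\mathbb T_d$.

Equation (14) determines the coefficients of $1-F$ and $1-G$ in powers of $z$ recursively. They converge by dominated convergence. Equation (15) and tightness of $R_o$ then give convergence of $\mathbb P(|\mathcal C|=n)$. In particular, $\limsup\theta_d\le\theta$, where from now on $\theta$ denotes the survival probability on $\mathbb T$.

*Subcritical phase:* Assume $\Delta<0$. The *full exploration* of a root $v$ evaluates $v$, and reveals and evaluates every child of every vertex in $\bigcup_{r\le R_v}\mathcal C(v,r)$.

**Lemma 5.** On $\mathbb T_d$, the number $Q$ of vertices so discovered satisfies $\mathbb P(Q>d^{C_1})\le e^{-d}$ for some constant $C_1$.

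*Proof.* The route to a discovered vertex consists of a contact path, one arbitrary step, and a chain. Any $m$ discovered vertices span with the root a subtree. Cut it at these vertices and at its branch points. This gives at most $2m$ segments, arranged in at most $(2m+1)^{Cm}$ ways.

Each segment has the same three-part form, with some parts possibly absent. Retain only conditions on its interior vertices, expressed through their times and the radii $S_i$. These conditions are independent between segments. By Eqs. (7), (10), (11) and (13), a segment has total weight at most
$$\Big(1+C\lambda_d^{2\bar r}\sum_nW_n\Big)\big(1+De^\Lambda\big)\le d^C.$$
Here $\sum_nW_n$ is bounded because $\lambda_d\tanh X_d\to\lambda\tanh X<1$. Thus $\mathbb EQ^m\le(md)^{Cm}$. Take $m=d$ and use Markov's inequality. ∎

Now consider the capped process on the lattice, with radii $\min(r_x,\bar r)$. Starting from one seed, perform rounds of two steps:

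1. Reveal the ball of radius $K$ around every known seed. The new seeds are the roots.
2. Run the full exploration from every root.

Interrupt the round and declare failure as soon as one of the following occurs:

- a root is within $K/2$ of another known seed;
- there are more than $d^9$ roots per previously known seed;
- the second step is not clean;
- one root yields more than $d^{C_1}$ seeds.

After a failure, start another round, up to $J=\lceil\ln^2d\rceil$ rounds in total. The number of known seeds never exceeds $d^{CJ}\le e^{\sqrt d}$. By Lemma 1(c), a Chernoff bound, and Lemmas 3 and 5, each round fails with conditional probability at most $e^{-cd}$. All revealed sites lie within some distance $L\le d^C$ of the start, and we take $L\ge10K$.

Suppose a round succeeds. The old seeds can touch only old seeds and roots. By Lemma 2, each root $v$ has radius $r_v\le R_v$, and its cluster among its descendants is $\mathcal C(v,r_v)$. All neighbors of these descendants have been examined. So the capped cluster of the starting seed lies in the known set. Call the starting seed *confined* in this case. Confinement depends only on sites within distance $L$, and it fails with probability at most $e^{-cdJ}$.

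Partition $\mathbb Z^d$ into cubes of side $L$. A cube is *good* if all sites within sup-distance $3L$ of it are shielded and all seeds among them are confined. It is bad with probability
$$\varepsilon\le(7L)^d\big(e^{-d^2}+e^{-cdJ}\big)\le e^{-c'd\ln^2d}.$$
Cubes whose indices are pairwise at sup-distance at least 10 are independent.

By Lemma 4, no ball meeting the $2L$-neighborhood of a good cube reaches the cap. A true cluster meeting that cube therefore equals a confined capped cluster and has diameter $O(L)$. Hence any larger cluster meets only bad cubes.

Along a path of bad cubes, repeatedly select the cube following the last visit within index distance 9 of the previous selection. The selected cubes are independent, and each has at most $21^d$ possible successors. A sequence of $m$ of them from a given cube has probability at most $(21^d\varepsilon)^m$. Since $21^d\varepsilon<1$ for large $d$, the subcritical assertions follow.

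*Supercritical phase:* Assume $\Delta>0$. Call a cluster vertex *special* if both its final radius and its cavity radius are 0. Evaluating it or its ancestors never inspects its sphere at distance 3. Every child on that fresh sphere with $R\ge2$ belongs to the cluster, with radius 2.

**Step 1: reproduction on $\mathbb T$.** Count contact paths $x_0,\dots,x_{n+1}$ for which $x_0$ lies on the fresh sphere of a special vertex, $r_0=2$, and $x_{n+1}$ is special. By Eq. (10), it suffices that $S_i\ge r_i$ for $i\le n$, that none of $1,\dots,n$ is bad, and that $R_{x_{n+1}}=0$.

For a lower bound, declare $1$ bad whenever $\sigma_1^+<\sigma_2$, and $n$ bad whenever $\sigma_n^+<\sigma_{n-1}$. The calculation of Eq. (12) now also counts minima at the two ends. The expected number of paths is thus at least $c(1-\lambda^{-2})^2W_n$, which grows exponentially.

The planar displacements form an independent symmetric random walk. It ends at a specified unit vector $e_1$ or $e_2$ with probability at least $c/n$. Fix $n$ so that the mean number of special descendants at each of these displacements exceeds 2. Their own spheres at distance 3 remain fresh. The root is special with positive probability, so this embedded branching process proves $\theta>0$.

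By monotone convergence, both means remain above $3/2$ after truncation to a *bounded* exploration, meaning one with bounded distances and boundedly many vertices.

**Step 2: the initial family.** Fix $m$. We claim that an infinite cluster in $\mathbb T$ almost surely contains $m$ special siblings with the same planar position.

Call a cluster vertex of radius $r$ *moderate* if $-b\le r\le R\le b$. For large $b$, the weight of $\{r<-b\text{ or }S>b\}$ in the definition of $\Pi$ is below $1/2$. Since $R\le S$, a first-moment bound excludes infinite contact paths with only finitely many moderate vertices. Each generation is finite, so an infinite cluster has moderate vertices in infinitely many generations.

When a moderate vertex has been found and evaluated, its sphere at distance $2b+3$ is fresh. With probability bounded below, this sphere contains a contact having $m$ special children with zero displacement. Lévy's conditional Borel–Cantelli lemma proves the claim.

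Consequently, for any $\epsilon>0$, a bounded breadth-first exploration finds such a family with probability at least $\theta-\epsilon$. It stops before inspecting the family's fresh spheres.

**Step 3: the lattice.** By Lemma 1, bounded explorations of $\mathbb T_d$ and $\mathbb T$ can be coupled to agree with probability tending to one. Choose $m$ so that $m$ independent explorations from Step 1 produce at least $m$ special vertices at each of $e_1,e_2$ with probability at least $1-\epsilon$. The law of large numbers permits this.

Find the initial family on the lattice, and place the origin of $\mathbb N^2$ at its planar position. Process the sites $w\in\mathbb N^2$ by increasing coordinate sum. If $w$ holds $m$ special seeds, explore from them, stopping if the exploration ceases to be clean. On success, pass $m$ new special seeds to each of $w+e_1$ and $w+e_2$. A site receiving two families keeps one.

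Each site reveals boundedly many seeds, with planar positions within $O(K)$ of it. Any ball of radius $2K$ therefore contains $O(d^2)$ known seeds. A stored special seed stays at distance at least $K/2$ from all others, because its ball of radius $2r_*+2$ has already been revealed.

Lemma 3 thus applies at every site, and each succeeds with conditional probability at least $1-2\epsilon$ for large $d$. By Lemma 2, all stored seeds belong to the true cluster. The process dominates oriented site percolation with parameter $1-2\epsilon$, whose survival probability tends to one as $\epsilon\to0$ [16]. Hence $\liminf\theta_d\ge\theta$.

If $\Delta\le0$, Eq. (17) gives $\theta=0$, and the bound $\limsup\theta_d\le\theta$ suffices. This completes the proof of Theorem 1. ∎

## Appendix B: Oscillation of the critical condition

Fix $\lambda$, put $t=e^\zeta$, and write $A=\ln E_0$. Equation (5) becomes
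$$A(\zeta+2\ell)=\lambda\ln\big(e^{A(\zeta)}+e^\zeta\big).$$
For small $|t|$, this fixed-point equation is a contraction in the norm $\sup|A/t|$, with constant close to $1/\lambda$. Hence $A$ is analytic in $t$ near zero, and $A=t/(\lambda-1)+O(t^2)$.

Set
$$A_r(\zeta)=A(\zeta+2r\ell),\qquad b_r=\operatorname{Re}A_r,\qquad L_r=\operatorname{Re}\zeta+2r\ell.$$
We continue these functions along paths starting on the real axis. The only obstructions are zeros of $e^{A_r}+e^{\zeta+2r\ell}$. A path meeting none, for any $r$, is *free*.

If $|b_r-L_r|\ge1$, the triangle inequality gives $b_{r+1}\ge\lambda[\max(b_r,L_r)-1/2]$. So there is $L_*>0$ such that
$$L_r\ge L_*,\ |b_r-L_r|\ge1\quad\Longrightarrow\quad b_{r+1}-L_{r+1}\ge\lambda(b_r-L_r)_++2. \tag{B1}$$
Say that a point *escapes at $n$* if $L_n\ge L_*$ and $b_n\ge L_n+1$. It then escapes at every later index, and the terms of Eq. (6) with $r\ge n$ have total modulus at most 1.

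Near an escaping point, all points escape, all $A_r$ are analytic, and the series converges uniformly. Real points escape, since $b_{r+1}\ge\lambda L_r$ there. This proves that $X$ is analytic. The $r$th term of Eq. (6) is $A_{r+1}/\lambda-A_r$. At a point escaping at $n$, therefore,
$$\operatorname{Re}X=b_n/\lambda-(1-1/\lambda)\sum_{r<n}b_r+O(1). \tag{B2}$$

Suppose now that $X$ equals a constant $X_0$. By continuation, $\operatorname{Re}X=X_0$ along every path of escaping points.

*Every point of a free path escapes.* Otherwise, take the first point that does not, and fix $n_0$ with $L_{n_0}\ge L_*$ along the path. For each large $n$, continuity gives an earlier point where $b_n=L_n+1$.

There, Eq. (B1) forces $|b_r-L_r|<1$ for $n_0\le r<n$. The sum over $r<n_0$ is bounded along the path. Equation (B2) gives
$$X_0=-(1-1/\lambda)\ell n^2+O(n),$$
which is impossible.

It follows that a path which is not free has a first obstruction. Translate the path so that the smallest obstructed index is $r=0$, and call that point a *collision*.

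*Collisions exist.* Otherwise $A$ is entire in $\zeta$ and real on the line $\operatorname{Im}\zeta=\pi$. On that line, $e^A+e^\zeta$ is positive far to the left and never vanishes, so it stays positive. Also $A\le0$ far to the left, and the recursion preserves this inequality. Then $e^A+e^\zeta\le1-e^{\operatorname{Re}\zeta}$, a contradiction for $\operatorname{Re}\zeta>0$.

*Their real parts are at most $L_*$.* On approaching a collision, $b_1\to-\infty$. If its real part exceeded $L_*$, Eq. (B1) would give escape at $n=2$. Equation (B2) would then give $\operatorname{Re}X\to+\infty$.

*The contradiction.* Choose a collision $\zeta_0$ whose real part is within $\ell$ of the supremum over all collisions. Take a disk around it, of radius less than $\ell$, on which the $A_r$ with $r\le0$ are analytic and $e^A+e^\zeta$ vanishes only at the center.

Every continuation of the path within the punctured disk is free. Indeed, a first obstruction would have index $r\ge1$, and would give a collision with real part above the supremum.

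Write $\zeta=\zeta_0+e^\omega$, with $\omega$ in a left half-plane. By Eq. (B1), $g=\lim_n\lambda^{-n}b_n$ is positive and harmonic on this half-plane. Harnack's inequality gives $g\ge c/|\omega|$ as $\omega\to-\infty$ along the real axis.

Fix $n_0\ge2$ with $L_{n_0}\ge L_*$ on the disk, and let $n\ge n_0$ be the first index of escape. The recursion gives $b_r\le Cr$ for $1\le r\le n$, and $g\le\lambda^{-n}(b_n+1)$. Therefore $n=O(\ln|\omega|)$.

On the other hand, $b_1\le-c|\omega|$ because of the zero at $\zeta_0$. Equation (B2) yields
$$X_0\ge c|\omega|-O(\ln^2|\omega|)\to\infty.$$
This contradiction shows that $X$ is nonconstant and completes the proof of Theorem 3. ∎

## References

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor and Francis, London, 1994).

[2] H. Kesten, in *Disorder in Physical Systems* (Oxford University Press, 1990), p. 219.

[3] M. Heydenreich and K. Matzke, J. Stat. Phys. **181**, 816 (2020).

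[4] Y. A. Andrienko, N. V. Brilliantov, and P. L. Krapivsky, J. Stat. Phys. **75**, 507 (1994).

[5] O. Häggström and R. Meester, Random Struct. Algorithms **9**, 295 (1996).

[6] G. Last and M. D. Penrose, arXiv:1008.0769.

[7] N. Tsakiris, M. Maragakis, K. Kosmidis, and P. Argyrakis, arXiv:1004.1526.

[8] N. Tsakiris, M. Maragakis, K. Kosmidis, and P. Argyrakis, Phys. Rev. E **82**, 041108 (2010).

[9] O. Melchert, arXiv:1211.0478.

[10] A. E. Holroyd, J. B. Martin, and Y. Peres, arXiv:1708.04519.

[11] D. J. Daley and G. Last, Adv. Appl. Probab. **37**, 604 (2005).

[12] M. D. Penrose, Ann. Appl. Probab. **6**, 528 (1996).

[13] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[14] R. P. Stanley, Contemp. Math. **531**, 165 (2010).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.

[16] R. Durrett, Ann. Probab. **12**, 999 (1984).
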